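\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),leftmargin=22pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\tw}{\operatorname{TW}}
\newcommand{\BR}{\operatorname{BR}}
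\newcommand{\Leb}{\operatorname{Leb}}

\title[Peaks of the KPZ fixed point for arbitrary data]{Laws of iterated and fractional logarithms for the KPZ fixed point with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the height of the peaks of the KPZ fixed point $\h$ for every non-random initial condition from which it exists for all time. If $H$ is the Hopf--Lax solution with the same data, then almost surely the limsup of $t^{-1/3}(\h_t(0)-H_t(0))-(\frac34\log N(t))^{2/3}$ is zero, where $N$ is an explicit functional of $H$. This removes the growth hypothesis from the law of the iterated logarithm of Das, Ghosal and Lin, and shows exactly when an iterated logarithm is the correct scale. We deduce it from a necessary and sufficient series test for the crossing of an arbitrary space-time boundary. For Brownian data, and for temporal increments at a fixed time, we obtain an exact integral test for the peaks and prove the predicted liminf law with constant $-12^{1/3}$.
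\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The KPZ fixed point \cite{MQR} is the Markov process expected to govern the large scale fluctuations of one-dimensional random growth. We work with its variational description \cite{DOV,NQR}. The \emph{directed landscape} $\cl$ of \cite{DOV} is a random continuous function on $\R^4_\uparrow:=\{(x,s;y,t):s<t\}$ with independent increments in time and Airy sheet marginals, and it satisfies
\begin{equation}\label{eq:comp}
\cl(x,r;y,t)=\max_{z\in\R}\big[\cl(x,r;z,s)+\cl(z,s;y,t)\big],\qquad r<s<t.
\end{equation}
The \emph{KPZ fixed point} with initial data $\h_0$, independent of $\cl$, is
\[
\h_t(x):=\sup_{z\in\R}\big[\h_0(z)+\cl(z,0;x,t)\big].
\]

Das, Ghosal and Lin \cite[Theorem 1.3]{DGL} proved the following law of the iterated logarithm (LIL). If $\h_0$ is non-random and $\h_0(z)\le C\sqrt{1+|z|}$, then
\begin{equation}\label{eq:DGL}
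\limsup_{t\to\infty}\frac{\h_t(0)}{t^{1/3}(\log\log t)^{2/3}}=\Big(\frac34\Big)^{2/3}\qquad\text{a.s.}
\end{equation}
They obtained the constant $(3/2)^{2/3}$ for Brownian data and for the increments after time $1$ \cite[Theorems 1.4 and 1.5]{DGL}. Among the questions they left open are data of faster growth, for which they expected a result like \eqref{eq:DGL} after centering, and the liminf in the last two settings, for which they predicted the constant $-12^{1/3}$. We answer both. For the first we allow the following data.

\begin{definition}[Admissible data]
A non-random function $\h_0:\R\to[-\infty,\infty)$ is \emph{admissible} if $\h_0\not\equiv-\infty$ and $\sup_z[\h_0(z)-\e z^2]<\infty$ for every $\e>0$.
\end{definition}

By \eqref{eq:shape} below, this is exactly the condition for $\h_t(0)$ to be finite for all $t>0$.

\subsection{Main results}
Given admissible data, let $H_t(x):=\sup_z[\h_0(z)-(z-x)^2/t]$ be the Hopf--Lax solution, and put
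\begin{equation}\label{eq:clock}
\rho(t):=2+\frac{\max\{H_t(t^{2/3}),H_t(-t^{2/3})\}-H_t(0)}{t^{1/3}},\qquad
N(t):=\rho(t)+\Big|\int_1^t\rho(s)\,\frac{ds}{s}\Big|.
\end{equation}
We will see that $\rho\ge1$, so that $N(t)\ge1+|\log t|$.

\begin{theorem}[Peaks for arbitrary non-random data]\label{thm:lil}
For every admissible $\h_0$, almost surely
\[
\limsup_{t\to\infty}\bigg[\frac{\h_t(0)-H_t(0)}{t^{1/3}}-\Big(\frac34\log N(t)\Big)^{2/3}\bigg]=0.
\]
The same holds with $t\downarrow0$ in place of $t\to\infty$.
\end{theorem}

For the data in \eqref{eq:DGL} one has $N(t)\asymp\log t$ and $H_t(0)=O(t^{1/3})$, so Theorem \ref{thm:lil} contains \eqref{eq:DGL}. Even for those data it is stronger, since it controls a difference and not only a ratio.

\smallskip
\noindent$\bullet$ \textit{What does $N$ count?} The characteristic that reaches $(0,t)$ starts at a maximizer of $\h_0(z)-z^2/t$. The height is essentially resampled whenever $t$ doubles, and also whenever this line moves sideways by $t^{2/3}$. The integral in \eqref{eq:clock} counts these resamplings. The term $\rho(t)$ accounts for many near-maximizers being present at once.

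\smallskip
\noindent$\bullet$ \textit{Does \eqref{eq:DGL} survive for faster growth, after centering?} In general it does not. The following corollary says exactly when it does.

\begin{corollary}\label{cor:lil}
Let $\h_0$ be admissible and $\nu:=\limsup_{t\to\infty}\log N(t)/\log\log t\in[1,\infty]$. Then
\begin{equation}\label{eq:nu}
\limsup_{t\to\infty}\frac{\h_t(0)-H_t(0)}{t^{1/3}(\log\log t)^{2/3}}=\Big(\frac{3\nu}4\Big)^{2/3}\qquad\text{a.s.}
\end{equation}
\begin{enumerate}
\item If $\h_0(z)\le C\sqrt{1+|z|}\,\log^b(e+|z|)$ with $C>0$ and $b\ge0$, then $\nu\le1+\frac{2b}3$. Equality holds when $\h_0$ equals this bound.
\item If $\h_0(z)=|z|^\beta$ with $\frac12<\beta<2$, then $\nu=\infty$ and
\[
\limsup_{t\to\infty}\frac{\h_t(0)-\E\h_t(0)}{t^{1/3}(\log t)^{2/3}}=\Big(\frac{2\beta-1}{4(2-\beta)}\Big)^{2/3}\qquad\text{a.s.}
\]
\end{enumerate}
\end{corollary}

So the constant $(3/4)^{2/3}$ persists up to growth $|z|^{1/2}(\log|z|)^{o(1)}$, and any fixed positive power of the logarithm changes it.

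Theorem \ref{thm:lil} comes from a criterion that decides whether the interface keeps crossing any given boundary. Let $\G:=\R\times\R\times(0,\infty)$. We view $p=(z,v,t)\in\G$ as the segment from $(z,0)$ to $(z+vt,t)$.

\begin{definition}[Cells]
For an integer $k\ge1$, the \emph{cells of order $k$} are the non-empty level sets of the map
\[
(z,v,t)\mapsto\big(\lfloor k^{2/3}e^{-2m/3}z\rfloor,\ \lfloor k^{2/3}e^{m/3}v\rfloor,\ \lfloor k\log t\rfloor\big),\qquad m:=\lfloor\log t\rfloor .
\]
For $\Theta:\G\to(-\infty,\infty]$, let $n_k\in[0,\infty]$ be the number of cells of order $k$ that meet $\{\Theta\le k^{2/3}\}$, and set
\[
\Sigma(\Theta):=\sum_{k\ge1}\frac{n_k}{k}\,e^{-4k/3}.
\]
\end{definition}

\begin{theorem}[Series test]\label{thm:test}
Let $\h_0$ be admissible, and let $g:\R\times(0,\infty)\to(-\infty,\infty]$ be any function that is bounded below on compact sets. Put
\[
\Theta_g(z,v,t):=t^{-1/3}\big[g(z+vt,t)-\h_0(z)+v^2t\big].
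\]
If $\Sigma(\Theta_g)<\infty$, then almost surely $\{(x,t):\h_t(x)>g(x,t)\}$ lies in a compact subset of $\R\times(0,\infty)$. If $\Sigma(\Theta_g)=\infty$, then almost surely it does not.
\end{theorem}

No monotonicity or regularity of $g$ is needed. By setting $g=\infty$ off a curve or a region, one may observe $\h$ there only. We finally turn to the other two settings of \cite{DGL}.

\begin{theorem}[Brownian data and short times]\label{thm:br}
Let $Z(\tau)$, $\tau\ge1$, be one of the following processes.
\begin{itemize}[leftmargin=22pt]
\item $Z(\tau)=e^{-\tau/3}\h_{e^\tau}(0)$, where $\h_0$ is a two-sided Brownian motion with diffusion coefficient $2$.
\item $Z(\tau)=e^{\tau/3}[\h_{1+e^{-\tau}}(0)-\h_1(0)]$, where $\h_0$ is independent of $\cl$ and almost surely satisfies $\h_0\not\equiv-\infty$ and $\sup_z[\h_0(z)-(1-\kappa)z^2]<\infty$ for some $\kappa>0$.
\end{itemize}
Then the following hold.
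\begin{enumerate}
\item Let $\phi:[1,\infty)\to[1,\infty)$ be nondecreasing. The probability that $Z(\tau)>\phi(\tau)$ for arbitrarily large $\tau$ is $0$ or $1$ according as
\[
\int_1^\infty\phi(\tau)^{3/4}\exp\big(-\tfrac23\phi(\tau)^{3/2}\big)\,d\tau
\]
converges or diverges.
\item Almost surely, $\liminf_{\tau\to\infty}Z(\tau)/(\log\tau)^{1/3}=-12^{1/3}$.
\end{enumerate}
\end{theorem}

Part (a) contains \cite[Theorems 1.4 and 1.5]{DGL}. For example, the boundary $\frac23\phi^{3/2}=\log\tau+c\log\log\tau$ is crossed at arbitrarily large $\tau$ if and only if $c\le\frac32$. Part (b) is the prediction of \cite{DGL} mentioned above. We do not determine the liminf for general non-random data.

\subsection{Proof Ideas}
Let $X(p)$ be the centered and scaled value of $\cl$ between the ends of the segment $p$. The interface exceeds $g$ precisely where $X$ exceeds $\Theta_g$. The law of $X$ is homogeneous on $\G$, and the initial data enter only through the barrier. This is why no hypothesis on them is needed.

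The cells of order $k$ have the size of a peak of $X$ at level $\theta=k^{2/3}$. We prove three estimates to this effect.
\begin{enumerate}[label=(\roman*)]
\item The supremum of $X$ over a cell has the same tail as a single value, up to a constant. This follows by prolonging paths at both ends.
\item Given $X(p)>\theta$, the chance that $X(p')>\theta$ decays exponentially in $\theta\min\{d(p,p'),1\}$, where $d$ is a natural distance. No power of $\theta$ may be lost here. For equal times we reduce to one Airy$_2$ process, by shift invariance if the segments cross, and by path switching and the BK inequality if they do not. Two high values of that process force a still higher value between them.
\item Distant segments are nearly independent, even if they cross. We cut out the short time interval in which their geodesics can meet.
\end{enumerate}
A second moment argument then gives Theorem \ref{thm:test}. Theorem \ref{thm:lil} becomes a deterministic count. The near-maximizers of $\h_0(z)-z^2/t$ form an almost monotone set in the $(|z|,t)$ plane, and so they meet about as many cells as a curve does. For Theorem \ref{thm:br}(a) we condition on the Brownian path and estimate the resulting random series.

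\subsection{Literature review}
The closest earlier work is \cite{DGL}. It followed LILs for last passage percolation \cite{Led,BGHK} and for the narrow wedge KPZ equation \cite{DG}, and it uses the one-point tail bounds of \cite{FV}. Laws with a single logarithm are known for the GUE minor process \cite{PZ,BBBK} and for the spatial extrema of the Airy processes \cite{BB}. At $\beta=1$ the constant in Corollary \ref{cor:lil}(b) agrees with that of Paquette and Zeitouni.

Two-point upper tails of the Airy$_2$ process were studied by Gibbs resampling in \cite{GH}, and the scales of our cells are those of the upper tail field of \cite{LZ}. The scheme of cells and second moments is classical for Gaussian processes \cite{CES,Pic}; see \cite{KLM} for a test in terms of covering numbers. The excision in (iii) and the proof of Theorem \ref{thm:br}(b) adapt the landscape replacement of \cite{DGL}.

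\subsection*{Outline}
Section \ref{sec:tools} lists the results we use. Section \ref{sec:tails} proves (i)--(iii), and Section \ref{sec:argmax} contains the deterministic count. The theorems are proved in Section \ref{sec:proofs}. Appendix \ref{app} holds a Brownian computation.

\section{Basic framework and tools}\label{sec:tools}

We write $\cA$ for the stationary Airy$_2$ process and $\B$ for a two-sided Brownian motion with $\operatorname{Var}\B(x)=2|x|$. The positive constants $c,C$ may change from line to line. In Sections \ref{sec:tools}--\ref{sec:argmax} they are absolute unless we say otherwise.

\subsection{Symmetries}
Define
\[
\ck(x,s;y,t):=\cl(x,s;y,t)+\frac{(x-y)^2}{t-s},\qquad X(z,v,t):=t^{-1/3}\ck(z,0;z+vt,t),
\]
and $S(x,y):=\ck(x,0;y,1)$. For $p=(z,v,t)\in\G$ let $\Phi_p(x,r):=(z+vtr+t^{2/3}x,\,tr)$.

\begin{lemma}\label{lem:sym}
\begin{enumerate}
\item For each $p=(z,v,t)$, the field $t^{-1/3}\ck(\Phi_p(\cdot);\Phi_p(\cdot))$ has the law of $\ck$.
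\item The restrictions of $\cl$ to time intervals with disjoint interiors are independent.
\item For fixed $x$, both $S(x,\cdot)$ and $S(\cdot,x)$ have the law of $\cA$.
\item If $xy<0$, then $(S(0,0),S(x,y))$ has the law of $(S(0,0),S(0,y-x))$.
\end{enumerate}
\end{lemma}

Parts (a)--(c) are from \cite{DOV}; see Lemma 10.2 there. Part (d) is a case of the shift invariance in \cite[Theorem 1.4]{BGW}. We call an application of (a) \emph{passing to the frame of $p$}. It maps geodesics to geodesics. If $p'=(z',v',t')$ and $t'\ge t$, then in this frame $p$ becomes $(0,0,1)$ and $p'$ becomes $(\hat z,\hat v,1+s)$, where $\hat z=t^{-2/3}(z'-z)$, $\hat v=t^{1/3}(v'-v)$ and $s=t'/t-1$. We set
\[
d(p,p')=d(p',p):=|\hat z|+|\hat v|+s^{2/3}.
\]
If $d(p,p')\le r$ then, whichever of $t,t'$ is larger, $|\log(t'/t)|\le r^{3/2}$, $|z'-z|\le rt'^{2/3}$ and $|v'-v|\le r(1+r^{3/2})^{1/3}t'^{-1/3}$. Hence
\begin{equation}\label{eq:count}
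\{p':d(p,p')\le r\}\text{ meets at most }C(1+k^{2/3}r)^4\text{ cells of order }k.
\end{equation}

\subsection{Regularity and tail estimates}
For fixed endpoints the geodesic of $\cl$ is almost surely unique. Let $\Pi:[0,1]\to\R$ be the geodesic from $(0,0)$ to $(0,1)$. The next lemma is a weak form of \cite[Corollary 10.7, Theorem 1.7 and Proposition 10.5]{DOV}.

\begin{lemma}\label{lem:reg}
There is a random variable $\Xi$ with $\P(\Xi>m)\le Ce^{-cm^{3/2}}$ such that, for all $\bu=(x,s;y,t)\in\R^4_\uparrow$ and $r,r'\in[0,1]$,
\begin{align}
|\ck(\bu)|&\le\Xi\,(t-s)^{1/3}\log^2\big(4+\|\bu\|+(t-s)^{-1}\big),\label{eq:shape}\\
|\Pi(r)-\Pi(r')|&\le\Xi\,|r-r'|^{5/8},\label{eq:geo}
\end{align}
and such that $(x,s)\mapsto\ck(x,s;0,1)$ is $\frac14$-H\"older on $[-2,2]\times[0,\frac12]$ with constant $\Xi$.
\end{lemma}

Each $X(p)$ has the law of a Tracy--Widom GUE variable $\tw$. Put $\Psi(\theta):=\P(\tw>\theta)$ and $\psi_k:=\Psi(k^{2/3})$. As $\theta\to\infty$ (see \cite{BBD}),
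\begin{equation}\label{eq:tw}
\Psi(\theta)\sim\frac{e^{-\frac43\theta^{3/2}}}{16\pi\theta^{3/2}},\qquad\log\P(\tw\le-\theta)\sim-\frac{\theta^3}{12}.
\end{equation}
Thus $\psi_k\asymp k^{-1}e^{-4k/3}$. For $\theta\ge1$ we also get
\begin{equation}\label{eq:ratio}
\Psi(\theta+r)\le Ce^{-2r\sqrt\theta}\,\Psi(\theta)\qquad\text{for all }r\ge-\theta/2,
\end{equation}
and $\Psi(\theta-r)/\Psi(\theta)\to1$ as $r\sqrt\theta\to0$, uniformly in $\theta\ge1$.

If $\h_0=\B$, then $t^{-1/3}\h_t(0)$ has the law of a Baik--Rains variable $\BR$ \cite{BR,CFS}. As $\theta\to\infty$,
\begin{equation}\label{eq:br}
\P(\BR>\theta)\sim\pi^{-1/2}\theta^{-3/4}e^{-\frac23\theta^{3/2}},\qquad\log\P(\BR\le-\theta)\sim-\frac{\theta^3}{12}.
\end{equation}
Both relations can be read from \cite[Section 2]{BR}. There the distribution function is given as
\[
\Big(1+y(x)\int_x^\infty q^2\Big)\exp\Big(-2\int_x^\infty q\Big)\,\P(\tw\le x),\qquad y:=x-2q'+2q^2,
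\]
where $q\sim\Ai(x)$ and $y\sim x$ at $+\infty$, while $q\sim\sqrt{-x/2}$ and $y\sim(-2x)^{-1/2}$ at $-\infty$.

We need two more facts on $\cA$. The first follows from the Brownian Gibbs property and its monotonicity \cite{CH}. The second bounds a probability by the two-point function of the extended Airy point process \cite{PS,Joh}.

\begin{lemma}\label{lem:airyfacts}
Let $x>0$.
\begin{enumerate}
\item Given $\cA(\pm x/2)$, the process $\cA(w)-w^2$ on $[-x/2,x/2]$ stochastically dominates a Brownian bridge with diffusion coefficient $2$ and the same endpoints.
\item With $K^\pm_x(a,a'):=\int_0^\infty e^{-\lambda x}\Ai(a\pm\lambda)\Ai(a'\pm\lambda)\,d\lambda$,
\[
\P(\cA(0)>b,\ \cA(x)>b)\le\int_b^\infty\!\!\int_b^\infty\big[K_0^+(a,a)K_0^+(a',a')+K_x^+(a,a')K_x^-(a,a')\big]\,da\,da'.
\]
\end{enumerate}
\end{lemma}

\subsection{Correlation inequalities}
By \cite[Theorems 1.7 and 1.8]{DV}, rescaled exponential last passage percolation $\cl_n$ can be coupled with $\cl$ so that the following holds almost surely. First, $\cl_n\to\cl$ uniformly on compact subsets of $\R^4_\uparrow$. Second, whenever the endpoints of rescaled lattice geodesics converge to a point of $\R^4_\uparrow$ with a unique $\cl$-geodesic, they converge to that geodesic in the Hausdorff metric.

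\begin{lemma}\label{lem:corr}
\begin{enumerate}
\item Any two finite intersections of events of the form $\{\cl(\bu)>b\}$ are nonnegatively correlated.
\item Fix $\bu'\in\R^4_\uparrow$ and a compact set $\cC\subset(\R^4_\uparrow)^j$, and let $Y:=\max_{\cC}\sum_{i\le j}\cl(\bu_i)$. Suppose that on an event $\mathsf E$ we have $\cl(\bu')>b'$, and there is $(\bu_1,\dots,\bu_j)\in\cC$ with $\sum_i\cl(\bu_i)>b$ such that each $\bu_i$ has a unique geodesic, disjoint from that of $\bu'$. Then
\[
\P(\mathsf E)\le\P(Y\ge b)\,\P(\cl(\bu')\ge b').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\cl_n$, part (a) is the Harris inequality. It passes to the limit because each $\cl(\bu)$ has a continuous law.

For (b), define $Y_n$ from $\cl_n$ in the same way, so that $Y_n\to Y$. Almost surely on $\mathsf E$, for all large $n$, the lattice geodesics for the $\bu_i$ are disjoint from the one for $\bu'$, and the weights on them certify the increasing events $\{Y_n>b\}$ and $\{\cl_n(\bu')>b'\}$. The BK inequality for continuous weights \cite{AGH} bounds the probability of this disjoint occurrence by $\P(Y_n>b)\P(\cl_n(\bu')>b')$. Now use Fatou's lemma and the portmanteau theorem.
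\end{proof}

\section{Upper tail estimates for the directed landscape}\label{sec:tails}

\subsection{Supremum over a cell}

\begin{lemma}\label{lem:max}
For every cell $Q$ of order $k$, every interval $I$, every $b\ge1$ and every $\lambda>0$,
\begin{align}
\P\big(\textstyle\sup_QX>(k-1)^{2/3}\big)&\le C\psi_k,\label{eq:cell}\\
\P\big(\textstyle\sup_I\cA>b\big)&\le C(1+b|I|)\Psi(b),\label{eq:interval}\\
\P\big(\textstyle\sup_w[\cA(w)-\lambda w^2]>b\big)&\le C(\lambda)e^{-b^{3/2}}.\label{eq:parab}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta:=1/k$ and $\mathcal B:=\{(x,y,t):|x|,|y|\le5\delta^{2/3},\ |\log t|\le\delta\}$. We show that
\begin{equation}\label{eq:box}
\P\Big(\sup_{\mathcal B}t^{-1/3}\ck(x,0;y,t)>(k-1)^{2/3}\Big)\le C\psi_k .
\end{equation}
We may take $k$ large. On this event, $\cl(x,0;y,t)>b_0:=k^{2/3}-C\delta^{1/3}$ somewhere in $\mathcal B$.

Take finitely many points $(x_j,y_j,t_j)\in\mathcal B$ with $t_1\le t_2\le\cdots$. Let $\mathsf F_j$ be the event that $j$ is the first index with $\cl(x_j,0;y_j,t_j)>b_0$. The three events
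\[
\{\ck(0,-\delta;x_j,0)>0\},\qquad\mathsf F_j,\qquad\{\ck(y_j,t_j;0,1+3\delta)>0\}
\]
are independent by Lemma \ref{lem:sym}(b). On their intersection, $\cl(0,-\delta;0,1+3\delta)>b_0-50\delta^{1/3}$ by \eqref{eq:comp}. Since the $\mathsf F_j$ are disjoint, \eqref{eq:ratio} gives
\[
\Psi(0)^2\sum_j\P(\mathsf F_j)\le\Psi\big((1+4\delta)^{-1/3}(b_0-50\delta^{1/3})\big)\le\Psi(k^{2/3}-Ck^{-1/3})\le C\psi_k .
\]
Letting the finite set increase to a dense subset of $\mathcal B$ proves \eqref{eq:box}.

In the frame of any $p\in Q$, each segment of $Q$ runs from $(x,0)$ to $(y,t)$ for some $(x,y,t)\in\mathcal B$. This gives \eqref{eq:cell}. For \eqref{eq:interval}, choose $k$ with $(k-1)^{2/3}\le b<k^{2/3}$ and cover $I$ by intervals of length $k^{-2/3}$. Summing \eqref{eq:interval} over unit intervals gives \eqref{eq:parab}.
\end{proof}

\subsection{Nearby segments}
We treat in turn one Airy$_2$ process, two segments of equal duration, and two arbitrary segments.

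\begin{lemma}\label{lem:airy}
For $\theta\ge1$ and $x\ge0$, we have $\P(\cA(0)+\cA(x)>2\theta)\le C\Psi(\theta)e^{-c\theta\min\{x,1\}}$.
\end{lemma}

\begin{proof}
Suppose $0<x\le\sqrt\theta$, and let $\bar\cA:=\frac12[\cA(-x/2)+\cA(x/2)]$. By stationarity we must bound $\P(\bar\cA>\theta)$. By Lemma \ref{lem:airyfacts}(a), given $\cA(\pm x/2)$, the value $\cA(0)$ dominates $\bar\cA-x^2/4+\sqrt{x/2}\,\xi$, where $\xi$ is an independent standard normal variable. We have $\P(\sqrt{x/2}\,\xi>x\sqrt\theta)\ge ce^{-5\theta x/4}$ and $x^2/4\le x\sqrt\theta/4$. Hence, by \eqref{eq:ratio},
\[
ce^{-5\theta x/4}\,\P(\bar\cA>\theta)\le\Psi\big(\theta+\tfrac34x\sqrt\theta\big)\le Ce^{-3\theta x/2}\Psi(\theta),
\]
which is the claim.

Suppose $x>\sqrt\theta$, and put $b:=0.9\,\theta$. The probability is at most $2\Psi(1.1\,\theta)+\P(\cA(0)>b,\cA(x)>b)$. We use $|\Ai(a)|\le C\exp(-\frac23\max\{a,0\}^{3/2})$. It shows that $\int_b^\infty K_0^+(a,a)\,da$ and $\int_b^\infty\!\int_b^\infty|K_x^+|$ are at most $Ce^{-\frac43b^{3/2}}$. Splitting the $\lambda$-integral at $b/2$, it also gives, for $a,a'\ge b$,
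\[
|K_x^-(a,a')|\le Ce^{-\frac43(b/2)^{3/2}}+Ce^{-bx/2}\le Ce^{-0.47\,b^{3/2}}.
\]
By Lemma \ref{lem:airyfacts}(b), $\P(\cA(0)>b,\cA(x)>b)\le Ce^{-1.8\,b^{3/2}}\le Ce^{-1.5\,\theta^{3/2}}$. Both terms are therefore at most $C\Psi(\theta)e^{-c\theta^{3/2}}$.
\end{proof}

\begin{lemma}\label{lem:sheet}
For $\theta\ge1$ and $x,y\in\R$,
\[
\P(S(0,0)>\theta,\ S(x,y)>\theta)\le C\Psi(\theta)e^{-c\theta\min\{|x|+|y|,1\}}.
\]
\end{lemma}

\begin{proof}
If $xy\le0$, the pair has the law of $(\cA(0),\cA(y-x))$ by Lemma \ref{lem:sym}, and Lemma \ref{lem:airy} applies.

Let $xy>0$. Consider the geodesics from $(0,0)$ to $(0,1)$ and from $(x,0)$ to $(y,1)$. The part of our event on which they are disjoint has probability at most $\Psi(\theta)^2$, by Lemma \ref{lem:corr}(b). If they meet, we exchange their second parts at a meeting point and obtain
\[
\cl(0,0;y,1)+\cl(x,0;0,1)\ge\cl(0,0;0,1)+\cl(x,0;y,1).
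\]
This reads $S(0,y)+S(x,0)\ge S(0,0)+S(x,y)+2xy$. So on our event the four values of $S$ on $\{0,x\}\times\{0,y\}$ have sum greater than $4\theta$. If $|y|\ge|x|$, we use that one of $S(0,0)+S(0,y)$ and $S(x,0)+S(x,y)$ exceeds $2\theta$. Otherwise we use that one of $S(0,0)+S(x,0)$ and $S(0,y)+S(x,y)$ does. Lemmas \ref{lem:sym}(c) and \ref{lem:airy} finish the proof.
\end{proof}

\begin{proposition}\label{prop:near}
For $\theta\ge1$ and $p,p'\in\G$,
\[
\P(X(p)>\theta,\ X(p')>\theta)\le C\Psi(\theta)e^{-c\theta\min\{d(p,p'),1\}}.
\]
\end{proposition}

\begin{proof}
We may assume $\theta\ge2$, $p=(0,0,1)$ and $p'=(z,v,1+s)$ with $s\ge0$. Call the probability $P$. Put $\bar s:=\min\{s,1\}$ and $\sigma:=\theta^{3/2}\bar s$.

\smallskip
\noindent\textbf{Step 1.} We show that $P\le C\Psi(\theta)e^{-c\sigma}$. We may assume $\sigma\ge1$. For this step only, translate and shear so that $p'=(0,0,1+s)$. The variable $X(p)$ still depends only on the landscape before time $1$. Let $\Delta:=\theta((1+s)^{1/3}-1)$, and note that $\Delta\ge\theta\bar s/4$ and $\Delta s^{-1/3}\ge\sigma^{2/3}/4$. By \eqref{eq:comp}, $X(p')>\theta$ implies $W_1+W_2>\theta+\Delta$, where
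\[
W_1:=\sup_w\Big[\cl(0,0;w,1)-\frac{w^2}{2s}\Big],\qquad W_2:=\sup_w\Big[\cl(w,1;0,1+s)+\frac{w^2}{2s}\Big].
\]
The variable $W_2$ is independent of $X(p)$ and has the law of $s^{1/3}\sup_w[\cA(w)-w^2/2]$. So \eqref{eq:parab} gives $\P(X(p)>\theta,\ W_2>\Delta/2)\le C\Psi(\theta)e^{-c\sigma}$.

Next, $W_1\le\sup_w[S(0,w)-w^2/(2\bar s)]$. Cover $\R$ by the intervals $\pm[j\ell,(j+1)\ell]$, $j\ge0$, with $\ell:=\bar s\sqrt\theta$. Put $b_j:=\theta+\theta\bar s(\frac18+\frac{j^2}2)$. By \eqref{eq:interval} and \eqref{eq:ratio},
\[
\P(W_1>\theta+\Delta/2)\le C\sum_{j\ge0}(1+\ell b_j)\Psi(b_j)\le C\Psi(\theta)\sum_{j\ge0}\sigma(1+j^2)e^{-\sigma(\frac14+j^2)}\le C\Psi(\theta)e^{-c\sigma}.
\]

\noindent\textbf{Step 2.} For $s\le1$ we show that $P\le C\Psi(\theta)\exp(\sigma-c\theta\min\{|z|+|v|,1\})$. For $s=0$ this is Lemma \ref{lem:sheet}. For $s>0$, let $\tilde\theta:=\theta(1+s)^{-1/3}\ge\theta-\theta s/3$. If $X(p)>\theta$ and $\cl(0,1;0,1+s)>0$, then $X(0,0,1+s)>\tilde\theta$. By Lemma \ref{lem:corr}(a), and then Lemma \ref{lem:sheet} after scaling,
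\[
\Psi(0)P\le\P\big(X(0,0,1+s)>\tilde\theta,\ X(p')>\tilde\theta\big)\le C\Psi(\tilde\theta)e^{-c\theta\min\{|z|+|v|,1\}}.
\]
Moreover $\Psi(\tilde\theta)\le Ce^\sigma\Psi(\theta)$ by \eqref{eq:ratio}.

\smallskip
For $s>1$, Step 1 proves the proposition. For $s\le1$, take a geometric mean of the two bounds with a small fixed weight on the second. This gives $P\le C\Psi(\theta)\exp(-c\sigma-c\theta\min\{|z|+|v|,1\})$, and $\sigma\ge\theta s^{2/3}-1$.
\end{proof}

\subsection{Distant segments}

\begin{proposition}\label{prop:far}
Let $\gamma:=1/100$. If $R:=d(p,p')\ge C$, then for all $\theta,\theta'\in\R$,
\[
\P(X(p)>\theta,\ X(p')>\theta')\le\Psi(\theta-R^{-\gamma})\Psi(\theta'-R^{-\gamma})+e^{-R^\gamma}.
\]
\end{proposition}

\begin{proof}
Put $\delta:=R^{-1/4}$ and $m:=\delta^{-1/24}=R^{1/96}$.

\smallskip
\noindent\textbf{Step 1: Excision.} Let $I=[s_1,s_2]\subset[0,1]$ have length $\delta$. Let $\cC$ be the set of $(x_1,x_2)\in[-m,m]^2$ with $|x_1-x_2|\le m\delta^{5/8}$, and define
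\[
F(x_1,x_2):=\cl(0,0;x_1,s_1)+\cl(x_2,s_2;0,1),\qquad Y:=\max_{\cC}F .
\]
If $s_1=0$ we require $x_1=0$ and omit the first term of $F$. If $s_2=1$ we require $x_2=0$ and omit the second.

Work on $\mathsf G:=\{\Xi\le m\}$. By \eqref{eq:geo}, $(\Pi(s_1),\Pi(s_2))\in\cC$. By \eqref{eq:shape}, throughout $\cC$,
\[
|\cl(x_1,s_1;x_2,s_2)|\le m^2\delta^{1/4}+Cm\delta^{1/3}\log^2(1/\delta)\le\eta:=C\delta^{1/6}.
\]
Writing $X_0:=\cl(0,0;0,1)$, we conclude that
\begin{equation}\label{eq:exc}
X_0-\eta\le F(\Pi(s_1),\Pi(s_2))\le Y\le X_0+\eta\quad\text{on }\mathsf G,\qquad\P(Y\ge b-\eta)\le\Psi(b-2\eta)+Ce^{-cm}
\end{equation}
for all $b\in\R$. For large $R$ we have $2\eta\le R^{-\gamma}$, and $Ce^{-cm}=o(e^{-R^\gamma})$.

\smallskip
\noindent\textbf{Step 2: Different durations.} Assume from now on that $p=(0,0,1)$ and $p'=(z,v,T)$ with $T\ge1$. If $T\ge R^{1/4}$, apply Step 1 in the frame of $p'$ with $I=[0,\delta]$. The resulting $Y$ depends only on the landscape after time $\delta T\ge1$. It is thus independent of $X(p)$, and \eqref{eq:exc} gives the claim.

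\smallskip
\noindent\textbf{Step 3: Different positions or slopes.} If $T<R^{1/4}$, then $|z|+|v|\ge R/2$. By \eqref{eq:geo}, outside an event of probability $Ce^{-cm}$, the geodesics of $p$ and $p'$ stay within $mT^{2/3}\le R^{1/4}$ of their segments. They can then meet only at times in
\[
J:=\{r\in[0,1]:|z+vr|\le2R^{1/4}\}.
\]
If $J\neq\emptyset$, then $|z|\le|v|+2R^{1/4}$, so $|v|\ge R/5$ and $J$ is an interval of length at most $20R^{-3/4}<\delta$. Choose $I$ whose interior relative to $[0,1]$ contains $J$, and apply Step 1 to $p$.

The pieces of $\Pi$ outside $I$ are the unique geodesics between their endpoints, since $\Pi$ is unique. Outside an event of probability $Ce^{-cm}$, they avoid the geodesic of $p'$ and have total weight at least $X(p)-\eta$. Lemma \ref{lem:corr}(b) bounds our probability by $\P(Y\ge\theta-\eta)\Psi(\theta')+Ce^{-cm}$. Now use \eqref{eq:exc}.
\end{proof}

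\section{Properties of the deterministic argmax}\label{sec:argmax}

Fix admissible data. Passing to the upper semicontinuous envelope of $\h_0$ changes neither $\h_t$ nor $H_t$ for $t>0$, so here we assume that $\h_0$ is upper semicontinuous. The function $H_t(x)+x^2/t$ is finite and convex in $(1/t,x/t)$. Hence $H$, $\rho$ and $N$ are continuous. Define
\begin{gather*}
D(z,t):=t^{-1/3}\big[H_t(0)-\h_0(z)+z^2/t\big]\ge0,\qquad r(t):=\max\{|z|:D(z,t)=0\},\\
a(t):=1+t^{-2/3}r(t),\qquad\Lambda(T):=\Big|\int_1^Ta(t)\,\frac{dt}t\Big|\ge|\log T|.
\end{gather*}
Expanding the square in $H_t(\pm t^{2/3})$ gives
\begin{equation}\label{eq:rho}
\rho(t)=1+\sup_z\big[2|z|t^{-2/3}-D(z,t)\big]\ge a(t)\ge1 .
\end{equation}
Adding $H_t(0)\ge\h_0(z')-z'^2/t$ and $H_{t'}(0)\ge\h_0(z)-z^2/t'$ gives
\begin{equation}\label{eq:mono}
t^{1/3}D(z,t)+t'^{1/3}D(z',t')\ge(z^2-z'^2)\Big(\frac1t-\frac1{t'}\Big).
\end{equation}
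In particular $r$ is nondecreasing. We write $J_T$ for the closed interval between $1$ and $T$.

\begin{lemma}\label{lem:clock}
\begin{enumerate}
\item For $t>0$ and $0<s\le2$, we have $\rho(t)\le C[a(te^s)+1/s]$.
\item For $T\ge e$ and $0<s\le1$, we have $\sup_{J_T}N\le Cs^{-1}\Lambda(Te^{2s})$.
\item The bound $\sup_{J_T}N\le C\Lambda(T)\log^2\Lambda(T)$ holds for all sufficiently small $T$, and also along some sequence $T\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $u:=|z|t^{-2/3}$ and $\tilde u:=r(te^s)t^{-2/3}\le Ca(te^s)$. Apply \eqref{eq:mono} with $t'=te^s$ and a maximizer $z'$ of modulus $r(t')$. If $u\ge\tilde u$, it gives $D(z,t)\ge(1-e^{-s})(u^2-\tilde u^2)\ge\frac s3(u-\tilde u)^2$. Hence $2u-D(z,t)\le2\tilde u+3/s$ for every $z$.

(b) Let $t\le T$. Averaging (a) over shifts in $[s,2s]$ gives $\rho(t)\le Cs^{-1}[\Lambda(Te^{2s})+1]$. Integrating (a) in $t$ gives $\int_1^T\rho\,dt/t\le C[\Lambda(Te^s)+s^{-1}\log T]$. Now use $\Lambda(T)\ge\log T\ge1$.

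(c) For $T\le1/e$, the same argument with $s=1$ gives $\sup_{J_T}N\le C[\Lambda(T)+\Lambda(e^2)]$, which suffices. For large $T$ we use the argument of Borel's growth lemma. Let $s(T):=(\log\Lambda(T))^{-2}$, and suppose that $\Lambda(Te^{2s(T)})>e\Lambda(T)$ for all large $T$. Starting from a large $T_0$, the sequence $T_{n+1}:=T_ne^{2s(T_n)}$ then has $\log\Lambda(T_n)\ge n+1$. So $\sum_ns(T_n)<\infty$ and $T_n$ is bounded, although $\Lambda(T_n)\to\infty$. This is impossible. Thus $\Lambda(Te^{2s(T)})\le e\Lambda(T)$ for arbitrarily large $T$, and (b) applies.
\end{proof}

The segment from $(z,0)$ to $(0,t)$ is $p(z,t):=(z,-z/t,t)$.

\begin{proposition}[Counting cells]\label{prop:count}
Let $k\ge1$, $L\ge1$ and $T>0$.
\begin{enumerate}
\item The set $\{p(z,t):D(z,t)\le k^{2/3},\ N(t)\le L\}$ meets at most $Ck^4L$ cells of order $k$.
\item The set $\{p(z,t):D(z,t)=0,\ t\in J_T\}$ meets at least $c\Lambda(T)$ cells of order $k$.
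\end{enumerate}
\end{proposition}

\begin{proof}
On the block $t\in[e^m,e^{m+1})$ we use the coordinates $\zeta:=e^{-2m/3}|z|$ and $y:=e^m/t\in(e^{-1},1]$. The slope $v$ of $p(z,t)$ satisfies $e^{m/3}|v|=\zeta y$.

(a) Let $\theta:=k^{2/3}$. For a block that meets $\{N\le L\}$, let $U_m$ be the supremum of $\rho$ over the intersection. By \eqref{eq:rho} and \eqref{eq:mono}, any two points of our set in this block satisfy
\begin{equation}\label{eq:blk}
\zeta\le U_m+\theta,\qquad(\zeta^2-\zeta'^2)(y-y')\le3\theta .
\end{equation}
Give all points with $\zeta<1$ a common label. If $W\le\zeta<2W$ with $W\in\{1,2,4,\dots\}$, give the point the label $(W,\lfloor\zeta\rfloor,\lfloor Wy\rfloor)$.

If the labels $(W,i,j)$ and $(W,i+l,j+l)$ both occur with $l\ge1$, then \eqref{eq:blk} gives $2(l-1)^2\le3\theta$. For each $W$ the difference $i-j$ takes at most $2W+1$ values, so at most $CW\sqrt\theta$ labels with this $W$ occur. Summing over $W\le U_m+\theta$ gives at most $CkU_m$ labels. Among points with one label, $\zeta$ varies by at most $1$ and $\zeta y$ by at most $3$, so these points meet at most $Ck^{7/3}$ cells. The block therefore contributes at most $Ck^4U_m$ cells.

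It remains to show that $\sum_mU_m\le CL$. Define $t_-<1<t_+$ by $|\int_1^{t_\pm}\rho\,dt/t|=L$, so that $\{N\le L\}\subset[t_-,t_+]$. Averaging Lemma \ref{lem:clock}(a) over $s\in[1,2]$ and using $1\le a\le\rho$, we get
\[
U_m\le C\int_{e^{m+1}}^{e^{m+3}}\rho(t)\,\frac{dt}t .
\]
So the blocks with $e^{m+3}\le t_+$ contribute at most $CL$ in total. There are at most three others, and each has $U_m\le L$.

(b) For each $t\in J_T$ choose a maximizer $z(t)$ with $|z(t)|=r(t)$. Fix a cell $Q$, and let $I_Q$ be the convex hull of the times with $p(z(t),t)\in Q$. Any two such times have $|\zeta-\zeta'|\le1$ and $|\zeta y-\zeta'y'|\le1$, hence $(1+\zeta)|y-y'|\le3$. So $I_Q$ has logarithmic length at most $C/(1+\zeta)$. Since $r$ is monotone, $a\le2+\zeta$ on $I_Q$. Thus $\int_{I_Q}a\,dt/t\le C$. The intervals $I_Q$ cover $J_T$, which proves (b).
\end{proof}

\section{Proof of main results}\label{sec:proofs}

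\subsection{Series test: Proof of Theorem \ref{thm:test}}
Write $\Theta=\Theta_g$ and $\mathcal E:=\{p\in\G:X(p)>\Theta(p)\}$. The set $\{(x,t):\h_t(x)>g(x,t)\}$ is the image of $\mathcal E$ under $(z,v,t)\mapsto(z+vt,t)$. By \eqref{eq:shape} and admissibility, $\h_0(z)+\cl(z,0;x,t)\to-\infty$ as $|z|\to\infty$, uniformly for $(x,t)$ in a compact set, and $g$ is bounded below on such a set. So the image is relatively compact if and only if $\mathcal E$ is relatively compact in $\G$. Recall also that $\Sigma(\Theta)\asymp\sum_kn_k\psi_k$.

\subsubsection{Convergent case}
Let $p\in\mathcal E$, and let $k\ge1$ be minimal with $\Theta(p)\le k^{2/3}$. Then $p$ lies in one of the $n_k$ counted cells of order $k$. Either $k=1$, or the supremum of $X$ over this cell exceeds $(k-1)^{2/3}$. We have $n_1<\infty$. By \eqref{eq:cell} and the Borel--Cantelli lemma, $\mathcal E$ is almost surely covered by finitely many cells, and so it is relatively compact.

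\subsubsection{Divergent case}
For each $k$ and each counted cell of order $k$, choose a point of the cell at which $\Theta\le k^{2/3}$. List these choices as $(p_i,k_i)_{i\ge1}$, and put $\mathsf E_i:=\{X(p_i)>k_i^{2/3}\}$. Then $\sum_i\P(\mathsf E_i)=\infty$, and $p_i\in\mathcal E$ on $\mathsf E_i$. A compact subset of $\G$ meets finitely many cells of each order, and $X$ is bounded on it. So it is enough to prove that infinitely many $\mathsf E_i$ occur almost surely.

Fix $\e>0$, and let $M=M(\e)\ge1$ be large. Fix $i$ and write $k=k_i$. We consider the indices $j$ with $l:=k_j\ge k$, and write $d_j:=d(p_i,p_j)$.

\smallskip
\noindent\textbf{Near pairs: $d_j\le Ml^{2/\gamma}$.} The probability $\P(\mathsf E_i\cap\mathsf E_j)$ is at most $\psi_l\le C\psi_ke^{-(l-k)}$. It is also bounded by Proposition \ref{prop:near} with $\theta=k^{2/3}$. Taking the geometric mean,
\[
\P(\mathsf E_i\cap\mathsf E_j)\le C\psi_k\,e^{-(l-k)/2}\,e^{-ck^{2/3}\min\{d_j,1\}}.
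\]
We count with \eqref{eq:count} and $l/k\le1+l-k$. For given $l$ and $n\ge0$, at most $C(1+l-k)^4(1+n)^4$ indices have $\lfloor k^{2/3}d_j\rfloor=n$. So the indices with $d_j\le1$ contribute at most $C\psi_k$ in total. For given $l$ there are at most $C(M)k^C(1+l-k)^C$ near indices with $d_j>1$. Since $k^Ce^{-ck^{2/3}}$ is bounded, these contribute at most $C(M)\psi_k$ in total.

\smallskip
\noindent\textbf{Far pairs: $d_j>Ml^{2/\gamma}$.} Here $d_j^{-\gamma}l^{1/3}\le M^{-\gamma}$ and $d_j^\gamma\ge l^2$. For large $M$, Proposition \ref{prop:far} and the remark after \eqref{eq:ratio} give
\[
\P(\mathsf E_i\cap\mathsf E_j)\le(1+\e)\P(\mathsf E_i)\P(\mathsf E_j)+e^{-l^2/2}e^{-d_j^\gamma/2}.
\]
By \eqref{eq:count}, the last terms sum to at most $C\sum_{l\ge k}l^3e^{-l^2/2}\le C\psi_k$.

\smallskip
Let $V_n:=\sum_{i\le n}\mathbf 1_{\mathsf E_i}$. We have shown that $\E V_n^2\le(1+\e)(\E V_n)^2+C(\e)\E V_n$ for every $\e>0$. Since $\E V_n\to\infty$, it follows that $V_n/\E V_n\to1$ in $L^2$. As $V_n$ is nondecreasing, $V_n\to\infty$ almost surely. \qed

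\subsection{Non-random data: Proof of Theorem \ref{thm:lil} and Corollary \ref{cor:lil}}
We keep the setting of Section \ref{sec:argmax}. Let $J$ be $[1,\infty)$ or $(0,1]$. Given a continuous $\phi$, put $g(0,t):=H_t(0)+t^{1/3}\phi(t)$ for $t\in J$, and $g:=\infty$ elsewhere. Then $\Theta_g(p(z,t))=\phi(t)+D(z,t)$ for $t\in J$, and $\Theta_g=\infty$ at all other points. Fix $\e\in(0,1)$.

\subsubsection{Upper bound}
Take $\phi=(\frac34\log N)^{2/3}+\e$. If $\Theta_g(p(z,t))\le k^{2/3}$, then $D(z,t)\le k^{2/3}$ and
\[
\tfrac34\log N(t)\le(k^{2/3}-\e)^{3/2}\le k-\e k^{1/3}.
\]
By Proposition \ref{prop:count}(a), $\Sigma(\Theta_g)\le C\sum_kk^3e^{-\frac43\e k^{1/3}}<\infty$. By Theorem \ref{thm:test}, the limsup in Theorem \ref{thm:lil} is at most $\e$.

\subsubsection{Lower bound}
Take $\phi=(\frac34\log N)^{2/3}-\e$. Let $T\in J$ tend to $\infty$ or to $0$ along a sequence from Lemma \ref{lem:clock}(c), so that $N\le L:=C\Lambda(T)\log^2\Lambda(T)$ on $J_T$. Let $k$ be the least positive integer with $\frac34\log L\le k+\e k^{1/3}$. Since $k+\e k^{1/3}\le(k^{2/3}+\e)^{3/2}$, we have $\phi\le k^{2/3}$ on $J_T$. By Proposition \ref{prop:count}(b) and the minimality of $k$,
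\[
n_k\ge c\Lambda(T)\ge\frac{cL}{\log^2L}\ge ck^{-2}\exp\big(\tfrac43(k+\e k^{1/3})\big).
\]
The terms of $\Sigma(\Theta_g)$ are thus unbounded, and the limsup is at least $-\e$. Letting $\e\downarrow0$ proves Theorem \ref{thm:lil}. \qed

\subsubsection{Proof of Corollary \ref{cor:lil}}
Here constants may depend on $\h_0$. The upper bound in \eqref{eq:nu} follows from Theorem \ref{thm:lil}. For the lower bound let $0<\nu'<\nu''<\nu$. By Lemma \ref{lem:clock}(b) with $s=1$, there are arbitrarily large $T$ with $\Lambda(T)\ge(\log T)^{\nu''}$. Take $\phi(t)=(\frac34\nu'\log\log\max\{t,e\})^{2/3}$ and $k=\lceil\frac34\nu'\log\log T\rceil$. By Proposition \ref{prop:count}(b), the $k$th term of $\Sigma(\Theta_g)$ is at least $c(\log T)^{\nu''-\nu'}/k$. So the series diverges, and \eqref{eq:nu} follows.

(a) Let $t\ge e$ and $u:=|z|t^{-2/3}$. We have $H_t(0)\ge-C$ and
\begin{equation}\label{eq:ex}
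t^{-1/3}\h_0(z)\le C\sqrt{1+u}\,\big(\log t+\log(e+u)\big)^b .
\end{equation}
So $2u-D(z,t)\le2u-u^2+C+t^{-1/3}\h_0(z)$ is negative once $u\ge C(\log t)^{2b/3}$. By \eqref{eq:rho}, $a(t)\le\rho(t)\le C(\log t)^{2b/3}$. Hence $N(t)\le C(\log t)^{1+2b/3}$.

Suppose that $\h_0$ equals the bound. Testing $u=c(\log t)^{2b/3}$ with small $c$ gives $t^{-1/3}H_t(0)\ge c'(\log t)^{4b/3}$ for large $t$. At a maximizer, \eqref{eq:ex} gives $t^{-1/3}H_t(0)\le C\sqrt{a(t)}(\log t)^b$. So $a(t)\ge c(\log t)^{2b/3}$ and $N(t)\asymp(\log t)^{1+2b/3}$.

(b) Here $r(t)=(\beta t/2)^{1/(2-\beta)}$. So $a(t)\asymp t^\alpha$ for $t\ge1$, with $\alpha:=\frac{2\beta-1}{3(2-\beta)}$. By \eqref{eq:rho} and Lemma \ref{lem:clock}(a), $N(t)\asymp t^\alpha$. Theorem \ref{thm:lil} gives the claim with $H_t(0)$ in place of the mean.

To compare the two, write $|z|=r(t)w$. Then
\[
D(z,t)=t^{-4/3}r(t)^2\big[w^2-\tfrac2\beta w^\beta+\tfrac2\beta-1\big]\ge c\,t^{-4/3}(|z|-r(t))^2 .
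\]
So $t^{-1/3}(\h_t(0)-H_t(0))=\sup_z[X(p(z,t))-D(z,t)]$ has an upper tail bounded by \eqref{eq:parab}, uniformly in $t$. It is also bounded below by a Tracy--Widom variable. Thus $\E\h_t(0)=H_t(0)+O(t^{1/3})$. \qed

\subsection{Brownian data and short times: Proof of Theorem \ref{thm:br}}
We first take $\h_0=\B$ and prove both assertions for $Z(\tau):=t^{-1/3}\h_t(0)$, where either $t=e^\tau$ throughout or $t=e^{-\tau}$ throughout. By scaling, $Z$ is stationary. The second choice will give the short-time statement in Section \ref{sec:short}. Put $\chi(\theta):=\theta^{3/4}e^{-\frac23\theta^{3/2}}$, which decreases on $[1,\infty)$. Below, $T$ runs over large powers of $2$.

\subsubsection{Peaks, convergent case}
We have $\h_1(0)\ge\h_t(0)+\cl(0,t;0,1)$ for $t<1$, and the last term is independent of the evolution up to time $t$. The first-index argument of Lemma \ref{lem:max} therefore gives
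\[
\P\Big(\sup_{0<t\le1}\h_t(0)>b\Big)\le\frac{\P(\BR>b)}{\Psi(0)}.
\]
Let $\theta\ge1$. By stationarity and \eqref{eq:br}, $Z$ exceeds $\theta$ on a given interval of length $\theta^{-3/2}$ with probability at most $C\P(\BR>\theta-\frac13\theta^{-1/2})\le C\theta^{-3/2}\chi(\theta)$. Hence $\P(\sup_{[n,n+1]}Z>\phi(n))\le C\chi(\phi(n))$. This is summable when $\int\chi(\phi)<\infty$.

\subsubsection{Peaks, divergent case}
Almost surely $\B$ is admissible. We condition on it and apply Theorem \ref{thm:test} with $g(0,t)=t^{1/3}\phi(\tau)$ for $\tau\ge1$, and $g=\infty$ elsewhere. We must show that $\Sigma(\Theta_g)=\infty$ almost surely. Let
\[
\B_\tau(u):=t^{-1/3}\B(t^{2/3}u),\qquad M(\tau):=\max_u[\B_\tau(u)-u^2].
\]
The minimum of $\Theta_g$ at time $t$ is $\phi(\tau)-M(\tau)$. A cell of order $k$ spans a $\tau$-interval of length $1/k$. So
\begin{equation}\label{eq:sigma}
\Sigma(\Theta_g)\ge\sum_ke^{-4k/3}\Leb\{\tau\ge1:M(\tau)\ge\phi(\tau)-k^{2/3}\}.
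\end{equation}

Since $\int\chi(\phi)=\infty$, we have $\sum_TT\chi(\phi(2T))=\infty$. Put $\phi_T:=\max\{\phi(2T),(\frac32\log T)^{2/3}\}$. Then $\sum_TT\chi(\phi_T)=\infty$ too, because every term in which the second entry is the larger is at least $1$. The terms with $\phi_T^{3/2}>1.6\log T$ have a finite sum, and we discard those $T$.

For each remaining $T$, consider the integers $k$ with $|k-\frac18\phi_T^{3/2}|\le\phi_T^{3/4}$. Put $m:=\phi_T-k^{2/3}$ and $\lambda_0:=4/(3\sqrt3)$. As a function of $k$, the expression $\frac43k+\lambda_0m^{3/2}$ has value $\frac23\phi_T^{3/2}$ and derivative zero at $k=\frac18\phi_T^{3/2}$. Its second derivative is $O(\phi_T^{-3/2})$ in our range. Hence
\begin{equation}\label{eq:saddle}
\tfrac43k+\lambda_0m^{3/2}=\tfrac23\phi_T^{3/2}+O(1),\qquad\lambda_0m^{3/2}\le(0.8+o(1))\log T .
\end{equation}
We claim that almost surely, for all large remaining $T$ and all these $k$,
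\begin{equation}\label{eq:occ}
\Leb\{\tau\in[T,2T):M(\tau)\ge m\}\ge cTe^{-\lambda_0m^{3/2}}.
\end{equation}
Together with \eqref{eq:sigma} and \eqref{eq:saddle}, this bounds $\Sigma(\Theta_g)$ below by a tail of $c\sum_TT\chi(\phi_T)$, which is infinite.

To prove \eqref{eq:occ}, let $I(\tau)$ be the indicator that
\[
\B_\tau(u)-\B_\tau(1/T)-u^2\ge m+T^{-1/4}\quad\text{for some }u\in[1/T,T].
\]
Its mean $\mu$ does not depend on $\tau$. Apply Lemma \ref{lem:bm} at height $m+2T^{-1/4}$, and use $\P(|\B(1/T)|>T^{-1/4})\le2e^{-\sqrt T/4}$. This gives $\mu\ge ce^{-\lambda_0m^{3/2}}\ge T^{-0.85}$.

If $|\tau-\tau'|\ge3\log T$, then $I(\tau)$ and $I(\tau')$ use increments of $\B$ on non-overlapping intervals and are independent. So the variance of $\int_T^{2T}I$ is at most $6\mu T\log T$. By Chebyshev's inequality, $\P(\int_T^{2T}I<\mu T/2)\le T^{-0.1}$. This is summable over $T$ and $k$. Finally, Khinchin's LIL at zero or at infinity shows that almost surely
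\[
\sup_{\tau\in[T,2T]}|\B_\tau(1/T)|=O\big(T^{-1/2}\sqrt{\log T}\big).
\]
So for large $T$ and $\tau\in[T,2T]$, $I(\tau)=1$ implies $M(\tau)\ge m$. This proves \eqref{eq:occ}.

\subsubsection{Valleys, lower bound}
We use $\h_t(0)\ge\cl(0,0;0,t)$. For large $s$, take a grid $(t_j)$ of mesh $s^{-16}$ in $[1,e]$, starting at $1$. If $\Xi\le s^3$ and $t_j<t\le t_j+s^{-16}$, then \eqref{eq:comp} and \eqref{eq:shape} give
\[
\cl(0,0;0,t)\ge\cl(0,0;0,t_j)+\cl(0,t_j;0,t)\ge\cl(0,0;0,t_j)-1 .
\]
By stationarity,
\[
\P\Big(\inf_{[n,n+1]}Z<-s-1\Big)\le Cs^{16}\,\P(\tw\le-s)+Ce^{-cs^{9/2}}.
\]
For $s^3=12(1+\e)\log n$ this is summable, by \eqref{eq:tw}. So the liminf is at least $-12^{1/3}$.

\subsubsection{Valleys, upper bound}
Put $\delta:=1/T$ and $r:=T^{1/10}$. Let $\tilde\B(u):=\B(u)-\B(\pm\delta)$ for $\pm u\ge\delta$, and $\tilde\B(u):=0$ for $|u|\le\delta$. We approximate $Z(0)=\h_1(0)$ by
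\[
\tilde Z(0):=\max_{|u|\le r}\big[\tilde\B(u)+\cl(u,\delta;0,1)\big].
\]
Each of the following statements fails with probability at most $Ce^{-T^c}$.
\begin{itemize}[leftmargin=22pt]
\item The supremum defining $\h_1(0)$ is attained in $[-r,r]$. By \eqref{eq:shape}, this holds if $\Xi\le r$ and $\B(u)\le u^2/2$ for all $|u|\ge r$.
\item $\sup_u|\B(u)-\tilde\B(u)|=\sup_{|u|\le\delta}|\B(u)|\le\frac12$.
\item $|\cl(u,0;0,1)-\cl(u,\delta;0,1)|\le\frac12$ for all $|u|\le r$. Indeed, the parabolic terms differ by at most $2r^2\delta$. For $u\in[j,j+1]$, pass to the frame of $(j,-j,1)$. There the two starting points are within distance $Cr\delta$, and the H\"older bound of Lemma \ref{lem:reg} applies. Then take a union bound over $j$.
\end{itemize}
Thus $\P(|Z(0)-\tilde Z(0)|>1)\le T^{-3}$ for large $T$.

Define $\tilde Z(\tau)$ by scaling. It depends on the increments of $\B$ over $\{\delta t^{2/3}\le|z|\le rt^{2/3}\}$ and on the landscape during $[\delta t,t]$. So its values at $\lfloor T/(3\log T)\rfloor$ points of $[T,2T]$ with spacing $3\log T$ are independent. Let $s^3=12(1-\e)\log T$. By \eqref{eq:br}, each of these values is at most $-s+1$ with probability at least $T^{-1+\e/2}$. Hence $\P(\min_{[T,2T]}Z>-s+2)\le T^{-1}$ for large $T$. By the Borel--Cantelli lemma, the liminf is at most $-12^{1/3}$.

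\subsubsection{Short times}\label{sec:short}
Now let $\h_0$ be as in the second case of the theorem. By conditioning we may take it non-random. Put $f(x):=\h_1(x)-\h_1(0)$. Then
\[
\h_{1+t}(0)-\h_1(0)=\sup_x\big[f(x)+\cl(x,1;0,1+t)\big],
\]
and $f$ is independent of the landscape after time $1$.

By \eqref{eq:shape} and the growth bound on $\h_0$, almost surely $\sup_xf(x)/(1+x^2)<\infty$. Using \eqref{eq:shape} again, the supremum over $|x|\ge1$ tends to $-\infty$ as $t\downarrow0$, while the value at $x=0$ tends to $0$. So for all small $t$ we may restrict the supremum to $[-1,1]$. The same is true with $\B$ in place of $f$.

By Sarkar and Vir\'ag \cite[Theorem 1.2]{SV}, for such data the law of $f|_{[-1,1]}$ is absolutely continuous with respect to that of $\B|_{[-1,1]}$. The almost sure statements proved above for $t=e^{-\tau}$ therefore transfer to $Z$. \qed

\appendix
\section{A technical lemma}\label{app}

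The following bound on the maximum of Brownian motion minus a parabola is classical. We include a proof because we need the location as well.

\begin{lemma}\label{lem:bm}
Let $m\ge3$, $u_0:=\sqrt{m/3}$ and $\lambda_0:=4/(3\sqrt3)$. With probability at least $ce^{-\lambda_0m^{3/2}}$, there is $u$ with $|u-u_0|\le u_0^{-1/2}$ and $\B(u)=m+u^2$.
\end{lemma}

\begin{proof}
Let $U$ be the first $u>0$ with $\B(u)=m+u^2$, and let $\mathsf E:=\{|U-u_0|\le u_0^{-1/2}\}$. Let $\tilde\P$ be the law under which $W(u):=\B(u)-4u_0u$, $u\ge0$, is a driftless Brownian motion with diffusion coefficient $2$. By Girsanov's theorem,
\[
\P(\mathsf E)=\tilde\E\big[e^{-2u_0\B(U)+4u_0^2U};\mathsf E\big]=e^{-4u_0^3}\,\tilde\E\big[e^{-2u_0(U-u_0)^2};\mathsf E\big]\ge e^{-2}e^{-\lambda_0m^{3/2}}\,\tilde\P(\mathsf E).
\]
Since $\B(u)-u^2-m=W(u)+(u-u_0)(3u_0-u)$, the event $\mathsf E$ occurs whenever $\sup_{[0,2u_0]}|W|<\sqrt{u_0}$. By scaling, the $\tilde\P$-probability of the latter is a positive absolute constant.
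\end{proof}

\end{document}
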